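\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\Pic{\operatorname{Pic}}
\def\res{\operatorname{res}}
\def\Tors{\operatorname{Tors}}
\def\tr{\operatorname{tr}}
\def\KIII{\mathrm{K3}}
\def\CY{Calabi--Yau}

\begin{document}

\title{Calabi--Yau Duals of Fluxes on K3$\times$K3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a smooth \CY\ threefold from any $N=4$ flux on a product of
smooth K3 surfaces that obeys two lattice conditions. These hold for every
flux of rank at most nine, and for every flux whose dual and mirror dual are
both expected to be K3 fibrations. The threefold is a smoothing of two
rational threefolds, and the condition for smoothing is the M2-brane tadpole
condition. Its Hodge numbers, fibre lattice and torsion are those required by
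duality. One flux of rank sixteen gives a simply-connected threefold with
$h^{1,1}=h^{2,1}=3$.
\end{abstract}

\section{Introduction} \label{s:intro}

A flux compactification is much easier to control when it has a dual with no
flux. Aspinwall \cite{A} studied this for M-theory on $\KIII\times\KIII$ with
$N=4$ supersymmetry, where the expected dual is M-theory on $X\times T^2$ for
a \CY\ threefold $X$. Building on \cite{DRS,BS,AFIU}, he gave three dual pairs
in which both K3 surfaces are smooth. The fluxes have rank 0, 1 and 2, and the
threefolds have $h^{1,1}=h^{2,1}=43$, 34 and 29. In each case one starts with
a suitable toric hypersurface and then works out the flux. This leaves open
whether a given flux has any threefold to go with it.

Later work has approached the question from the heterotic side. Abelian
bundles were extracted from F-theory models with an extra section in
\cite{CGKPS}, and reducible K3 fibres were related to 5-branes in \cite{BW}.
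Melnikov, Minasian and Theisen \cite{MMT} proposed that heterotic strings on
torus bundles over K3 are dual to K3 fibrations with no compatible elliptic
fibration with a section. They tested this by comparing massless spectra with
known threefolds. We know of no general construction that starts from the
flux.

In this paper we give one. It turns the flux into eighteen sections of an
elliptic K3 surface, blows these up in two $\P^2$-bundles, and smooths the
union. It applies to every flux of rank at most nine and to some of much
higher rank, and the threefold need not be toric or elliptic. We prove that
the threefold exists and has the properties that duality asks of it. We do
not prove the string duality itself, for which we rely on the same dictionary
as \cite{A}.

Several tools are borrowed. The guiding picture is the stable degeneration of
\cite{FMW,AM}. The smoothing theorem is due to Kawamata and Namikawa
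\cite{KN}, and its use for two components goes back to Tyurin and Lee
\cite{Ty,Lee}. Lee has used successive blow-ups of curves in a K3 surface to
obtain mirror pairs and small Hodge numbers \cite{Lee2}. Hashimoto and Sano
\cite{HS} blew up elliptic fibres to obtain non-K\"ahler examples, and our
topological computation follows theirs. What we add is the way to choose the
centres from a flux, and the proof that the result is projective and
smoothable.

Section \ref{s:con} contains the construction. In section \ref{s:ex} we find
all the Hodge numbers that occur up to rank nine, give an example of rank
sixteen, and say what remains open.

\section{From K3$\times$K3 to \CY\ Threefolds} \label{s:con}

We first recall what a flux demands of its dual. Write $\Gamma_{p,q}$ for the
even self-dual lattice of signature $(p,q)$, put $U=\Gamma_{1,1}$, and call a
vector of square $-2$ a root. The metric on a K3 surface $S_j$ determines a
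space-like 3-plane $\Sigma_j\subset H^2(S_j,\R)$, and $S_j$ is smooth when no
root is perpendicular to $\Sigma_j$. An integral flux $G$ on $S_1\times S_2$
preserves $N=4$ supersymmetry when it is a sum of terms
$\omega_1\wedge\omega_2$ with $\omega_j\perp\Sigma_j$ \cite{DRS,A}.

Let $L_j\subset H^2(S_j,\Z)$ be the smallest primitive sublattices with
$G\in L_1\otimes L_2$. They have the same rank $r$, which we call the rank of
the flux. Smooth $N=4$ vacua occur exactly when $L_1$ and $L_2$ are negative
definite and have no roots. From now on a {\em flux\/} is a class of this kind
which obeys the tadpole condition \cite{SVW}
\begin{equation}
  Q+n=24,\qquad Q=\tfrac12G^2,  \label{eq:tad}
\end{equation}
where $n\geq0$ is the number of M2-branes. Contraction with $G$ gives an
injection $L_1^*\to L_2$, which we also call $G$. Its cokernel $A_G$ is a
finite group.

There are three predictions for a dual threefold $X$.

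First, each quaternionic factor of the moduli space has dimension 20 for the
K3 surface, loses $r$ to the flux and gains $n$ from the branes \cite{A,AK}.
The same dimensions are $h^{1,1}(X)+1$ and $h^{2,1}(X)+1$. Both Hodge numbers
should therefore equal $19-r+n=43-r-Q$.

Second, suppose $X$ is a K3 fibration and that the classes of $X$ restrict to
a lattice $M$ on the fibre. The lattice that governs the corresponding moduli
in three dimensions is $U^3\oplus M$ (see section 3.2 of \cite{A}). On the
flux side it is the complement of $L_1$ in $\Gamma_{4,20}$. Splitting off
$U^3$, we see that $L_1$ must embed primitively in $\Gamma_{1,17}$ with
complement $M$. If the mirror is also a K3 fibration, the same must hold for
$L_2$.

Third, the term $C\wedge G\wedge G$ couples the vectors from $S_1$ to those
from $S_2$ by a Chern--Simons term with level matrix $G$. This leaves a finite
gauge group $A_G$. In M-theory on $X$ such a group comes from
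$\Tors H^3(X,\Z)$ \cite{CIM}.

\begin{theorem} \label{th}
Let $G$ be a flux such that
\begin{itemize}
\item[(a)] $L_1$ embeds primitively in $\Gamma_{1,17}$, with complement $M$,
  and
\item[(b)] $L_2$ embeds primitively in $\Gamma_{2,18}$.
\end{itemize}
Then there is a smooth, projective, simply-connected \CY\ threefold $X_G$
with the following properties.
\begin{enumerate}
\item $h^{1,1}(X_G)=h^{2,1}(X_G)=43-r-Q$.
\item $\Tors H^3(X_G,\Z)\cong A_G$.
\item $X_G$ is a K3 fibration over $\P^1$. The image of $H^2(X_G,\Z)$ in the
  cohomology of a general fibre is a primitive sublattice isometric to $M$.
  The kernel is freely generated by the fibre class and by $n$ rational
  surfaces lying in $n$ distinct reducible fibres.
\item $X_G$ degenerates into two rational threefolds meeting along an elliptic
  K3 surface $S$ with $\Pic S=U\oplus L_2$. The fibre over a general
  $u\in\P^1$ becomes two rational surfaces meeting along the fibre $E_u$ of
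  $S$. Its period point is the homomorphism
  \[
    \Gamma_{1,17}\to\Pic^0(E_u),\qquad \lambda\mapsto\cO_S(G(\lambda))|_{E_u}.
  \]
\end{enumerate}
\end{theorem}

Every even negative definite lattice of rank at most nine embeds primitively
in $\Gamma_{1,17}$ \cite[Theorem 1.12.4]{Nik}. So (a) and (b) are automatic
for $r\leq9$. By the second prediction, they also hold whenever the dual and
its mirror are both K3 fibrations. There is no need to track how $L_j$ sits in
$H^2(S_j,\Z)$, since under (a) and (b) this primitive embedding is unique up
to isometry \cite[Theorem 1.14.4]{Nik}.

The proof occupies sections \ref{ss:pol} to \ref{ss:fib}.

\subsection{Choosing a polarization} \label{ss:pol}

Put $\Lambda=\Gamma_{1,17}$ and view $G$ as a map $\Lambda\to L_2$. Its kernel
is $M$. Its image is $G(L_1^*)$, because $L_1$ is primitive in a self-dual
lattice.

We use the usual model of $\Lambda$ from degenerations of K3 surfaces
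\cite{Fr}. Let $I$ be the sum of two copies of the cohomology of $\P^2$ blown
up nine times. It has an orthogonal basis $l,e_1,\ldots,e_9$,
$l',e'_1,\ldots,e'_9$, with $l^2=l'^2=1$ and $e_i^2=e_i'^2=-1$. Put
\begin{equation}
  \delta=3l-\sum e_i,\qquad \delta'=3l'-\sum e'_i,\qquad \xi=\delta-\delta'.
\end{equation}
The vector $\xi$ is primitive, null and characteristic. Hence
$\xi^\perp/\Z\xi$ is even and self-dual of signature $(1,17)$, and we may
identify it with $\Lambda$. It contains the nineteen roots
\begin{equation}
  l-e_1-e_2-e_3,\quad e_i-e_{i+1},\quad e_9+e'_9,\quad
  e'_i-e'_{i+1},\quad l'-e'_1-e'_2-e'_3,   \label{eq:roots}
\end{equation}
where $1\leq i\leq8$.

We claim that the identification can be chosen so that some $\eta\in M$ has
positive product with all of these. A root perpendicular to all of $M$ would
lie in $L_1$, and there are none. The root hyperplanes are locally finite in
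the positive cone of $M\otimes\R$. So there is an $\eta\in M$ with $\eta^2>0$
that is perpendicular to no root of $\Lambda$. Now consider
\[
  \rho=30l-\sum(10-i)e_i+30l'-\sum(10-i)e'_i\in\xi^\perp.
\]
It has positive square and positive product with each root in
(\ref{eq:roots}). Choose the sign of $\eta$ so that $\eta.\rho>0$. If
$\eta.\alpha<0$ for a root $\alpha$ in the list, reflecting $\eta$ in $\alpha$
lowers the positive integer $\eta.\rho$. This can happen only finitely often.
Absorbing these reflections into the identification proves the claim.

Lift $\eta$ to $\xi^\perp$ and write
\begin{equation}
  \eta=al-\sum b_ie_i+a'l'-\sum b'_ie'_i.
\end{equation}
The root $e_9+e'_9$ gives $b_9+b'_9>0$. After doubling $\eta$ and adding a
multiple of $\xi$ we may assume that $b_9=b'_9$. Then
\begin{equation}
  a>b_1+b_2+b_3,\qquad b_1>b_2>\cdots>b_9>0,  \label{eq:ineq}
\end{equation}
and the same holds for the primed coefficients.

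Next lift $G\in\Lambda\otimes L_2$ to $\hat G\in\xi^\perp\otimes L_2$. This is
a map $I\to L_2$ which kills $\xi$ and $\eta$, and $\hat G^2=G^2$. Define
vectors of $L_2$ by
\[
  x_0=\hat G(l),\quad x_i=\hat G(e_i),\quad
  x'_0=-\hat G(l'),\quad x'_i=-\hat G(e'_i).
\]
The equations $\hat G(\xi)=0$ and $\hat G^2=2Q$ become
\begin{align}
  \Bigl(3x_0-\sum x_i\Bigr)+\Bigl(3x'_0-\sum x'_i\Bigr)&=0,\label{eq:lin}\\
  \Bigl(x_0^2-\sum x_i^2\Bigr)+\Bigl(x_0'^2-\sum x_i'^2\Bigr)&=2Q,
     \label{eq:quad}
\end{align}
where the sums run from 1 to 9.

\subsection{Two families of rational surfaces} \label{ss:W}

By (b), $U\oplus L_2$ embeds primitively in $\Gamma_{3,19}$. By (a) we have
$r\leq17$. Surjectivity of the period map then gives a projective K3 surface
$S$ with $\Pic S=U\oplus L_2$. We may take $U$ to be spanned by the fibre $f$
and a section $\sigma$ of an elliptic fibration $S\to\P^1$. Since $L_2$ has no
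roots, every fibre is reduced and irreducible.

For $x\in L_2$ consider the class
\begin{equation}
  \sigma_x=\sigma+x-\tfrac12x^2f.  \label{eq:sec}
\end{equation}
It has square $-2$ and degree one on $f$, so it is effective by
Riemann--Roch. It therefore consists of a section and some number $k$ of
fibres. Such a divisor has square $2k-2$, so $k=0$ and $\sigma_x$ is a
section. It passes only through smooth points of the fibres.

The line bundle $\cO_S(3\sigma+x_0)$ has degree three on each fibre. Its
direct image is a vector bundle of rank three on $\P^1$, and $S$ embeds as a
family of cubics in the associated $\P^2$-bundle $P$. Let $H$ be the
tautological class, so that $H|_S=3\sigma+x_0$, and let $F$ be the fibre class
of $P$. The class $K_P+S$ is a multiple of $F$ and is trivial on $S$. Thus $S$
is anticanonical, and its normal bundle is $9\sigma+3x_0+cf$ for some integer
$c$. Any $\P^2$-bundle over $\P^1$ has $(-K_P)^3=54$. This gives
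$-162+9x_0^2+18c=54$, so that
\begin{equation}
  N_{S/P}=9\sigma+3x_0+(12-\tfrac12x_0^2)f.  \label{eq:NP}
\end{equation}

Now blow up $P$ along $\sigma_{x_1}$. The proper transform of $S$ is
isomorphic to $S$ and is again anticanonical. Blow up the curve $\sigma_{x_2}$
in this proper transform, and continue as far as $\sigma_{x_9}$. The sections
are allowed to meet or to coincide. Call the resulting threefold $W$, and let
$Z_1,\ldots,Z_9$ be the total transforms of the exceptional divisors. Then
$Z_i|_S=\sigma_{x_i}$, and (\ref{eq:sec}) and (\ref{eq:NP}) give
\begin{equation}
  N_{S/W}=\Bigl(3x_0-\sum x_i\Bigr)
    +\Bigl(12-\tfrac12\bigl(x_0^2-\sum x_i^2\bigr)\Bigr)f.  \label{eq:NW}
\end{equation}
Each centre is a section of a smooth morphism, so $W\to\P^1$ is smooth. Its
fibre $V_u$ is $\P^2$ blown up at nine smooth points of the irreducible cubic
$E_u$, possibly infinitely near to one another. The classes $H$ and $Z_i$
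restrict to $l$ and $e_i$ on $V_u$.

We need $J=aH-\sum b_iZ_i$ to be ample on every $V_u$. Consider the ten
classes
\[
  l,\qquad l-e_1,\qquad 2l-e_1-e_2,\qquad 3l-e_1-\cdots-e_k\quad(3\leq k\leq9).
\]
Each is pulled back from an irreducible curve of non-negative
self-intersection on one of the intermediate blow-ups. These curves are the
proper transforms of a line, a smooth conic or the cubic. So the ten classes
are nef. They form a basis of $\Pic V_u$, in which $J$ has coefficients
\[
  a-b_1-b_2-b_3,\quad b_1-b_2,\quad\ldots,\quad b_8-b_9,\quad b_9.
\]
These are positive by (\ref{eq:ineq}). Thus $J$ is in the interior of the nef
cone, and is ample on $V_u$ by Kleiman's criterion.

The primed vectors give a second threefold $W'\supset S$ in the same way, with
fibres $V'_u$ and a relatively ample class $J'$. Identify $l$ with $H$ and
$e_i$ with $Z_i$, and likewise with primes, so that
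\[
  H^2(W,\Z)\oplus H^2(W',\Z)=I\oplus\Z F\oplus\Z F'.
\]
Put $\res(D,D')=D|_S-D'|_S$. Checking on the basis of $I$, we find
\begin{equation}
  \res(\lambda)\equiv(\lambda.\xi)\,\sigma+\hat G(\lambda)\pmod f,
  \qquad\lambda\in I.  \label{eq:res}
\end{equation}
Taking $\lambda=\eta$ shows that $J|_S$ and $J'|_S$ differ by a multiple of
$f$.

\subsection{M2-branes and the tadpole} \label{ss:tad}

Choose $m\geq0$ distinct smooth fibres $E_{u_1},\ldots,E_{u_m}$ of $S$. Blow
them up in $W$ to get $Y_1$, with exceptional divisors $D_k$, and put
$Y_2=W'$. Again $S$ is anticanonical in $Y_1$, and $D_k|_S=f$. Let $Y$ be the
normal crossing variety obtained by gluing $Y_1$ to $Y_2$ along $S$.

Add (\ref{eq:NW}) to its primed version and use (\ref{eq:lin}) and
(\ref{eq:quad}). The result is
\begin{equation}
  N_{S/Y_1}+N_{S/Y_2}=(24-Q-m)\,f.  \label{eq:dss}
\end{equation}
For $Y$ to be the central fibre of a semistable degeneration, the left-hand
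side must vanish. This condition is known as $d$-semistability, and here it is
exactly the tadpole condition (\ref{eq:tad}). We therefore set $m=n$, blowing
up one fibre for each M2-brane.

The variety $Y$ is projective. Indeed, for large $N$ the classes
$NJ-\sum D_k$ and $NJ'$ are ample relative to $\P^1$, and their restrictions
to $S$ differ by a multiple of $f$. Adding suitable large multiples of $F$ and
$F'$ makes them ample and equal on $S$. They then glue to an ample line bundle
on $Y$.

We now apply \cite[Theorem 4.2]{KN}. This says that a projective
$d$-semistable normal crossing threefold $Y$ has a smoothing $\cX\to\Delta$
over a disk, with $\cX$ smooth, provided that its dualizing sheaf is trivial,
$H^2(Y,\cO)=0$, and $H^1(Y_j,\cO)=0$ for each component. The dualizing sheaf
is trivial because $S$ is connected and anticanonical in both components. The
components are rational and $H^1(S,\cO)=0$, so the Mayer--Vietoris sequence
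gives $H^1(Y,\cO)=H^2(Y,\cO)=0$.

Let $X=X_G$ be a nearby smooth fibre of $\cX$. The vanishing of these two
groups implies that, after shrinking $\Delta$, every line bundle on $Y$
extends uniquely to $\cX$. So $X$ is projective and has trivial canonical
bundle. By semicontinuity $h^{1,0}(X)=h^{2,0}(X)=0$.

\subsection{The topology of the smoothing} \label{ss:top}

Topologically, $X$ is obtained by removing a tubular neighbourhood of $S$ from
each $Y_j$ and gluing the boundaries. Since $Y_j$ is simply-connected,
$\pi_1(Y_j\setminus S)$ is generated by conjugates of a small loop around $S$.
The last exceptional curve in a general fibre of $Y_j$ is a sphere meeting $S$
transversally at one point, so this loop is contractible. By van Kampen's
theorem $\pi_1(X)=1$.

The fibres of $W$ and $W'$ have Euler characteristic 12, and blowing up an
elliptic curve has no effect on the Euler characteristic. Thus
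\begin{equation}
  \chi(X)=\chi(Y_1)+\chi(Y_2)-2\chi(S)=24+24-48=0.  \label{eq:chi}
\end{equation}

For the cohomology, taken over $\Z$, we use the map $X\to Y$ that collapses a
circle over each point of $S$. Its Leray sequence is
\begin{equation}
  \cdots\to H^{k-2}(S)\to H^k(Y)\to H^k(X)\to H^{k-1}(S)\to\cdots.
  \label{eq:ler}
\end{equation}
Extend $\res$ to $H^2(Y_1)\oplus H^2(Y_2)$, so that $\res D_k=\res F=f$ and
$\res F'=-f$. Since $H^1(S)=0$, Mayer--Vietoris identifies $H^2(Y)$ with the
kernel of $\res$. By (\ref{eq:res}), this kernel projects onto
\[
  \{\lambda\in\xi^\perp:\hat G(\lambda)=0\}\subset I.
\]
The classes in it that project to zero are freely generated by
\begin{equation}
  (F,F'),\qquad (F-D_k,0),\quad k=1,\ldots,n.  \label{eq:ker}
\end{equation}

By (\ref{eq:ler}), $H^2(X)$ is the quotient of $H^2(Y)$ by a cyclic subgroup.
This subgroup contains the class $(S,-S)$ of $\cO_{\cX}(Y_2)$, which is
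trivial on $X$. That class projects to $\xi$. It is therefore primitive and
generates the subgroup. We obtain
\begin{equation}
  0\to\Z^{n+1}\to H^2(X,\Z)\to M\to0.  \label{eq:H2}
\end{equation}
So $h^{1,1}(X)=(n+1)+(18-r)=43-r-Q$. Together with (\ref{eq:chi}) this proves
part 1.

Since $H^1(S)=0$ and $H^2(S)$ is free, (\ref{eq:ler}) shows that $H^3(X)$ and
$H^3(Y)$ have the same torsion. The group $H^3(Y_1)\oplus H^3(Y_2)\cong\Z^{2n}$
is free. By Mayer--Vietoris, the torsion is thus that of
$H^2(S)/\operatorname{im}(\res)$. The image of $\res$ lies in the primitive
sublattice $\Pic S$ and contains $f$. Also, $\lambda.\xi$ takes the value 1 on
$I$. Hence (\ref{eq:res}) gives
\[
  \Pic S/\operatorname{im}(\res)\cong L_2/\hat G(\xi^\perp)=A_G.
\]
This group is finite, so it is the whole of the torsion. This proves part 2.

\subsection{The K3 fibration} \label{ss:fib}

The two maps $Y_j\to\P^1$ agree on $S$. They define a map $Y\to\P^1$, given by
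the line bundle $\mathcal F=(F,F')$. We have $H^1(Y_j,\mathcal F)=0$, since
the fibres of $W$ and $W'$ are rational surfaces. Both sections of $\cO_S(f)$
extend to $Y_j$, so Mayer--Vietoris gives $H^1(Y,\mathcal F)=0$. The sections
of $\mathcal F$ therefore extend to $\cX$, and we get a map
$\cX\to\P^1\times\Delta$.

For general $u$, the preimage of $\{u\}\times\Delta$ is a smooth threefold with
trivial canonical bundle. Its central fibre $V_u\cup V'_u$ is a union of two
rational surfaces along the smooth elliptic curve $E_u$. This is a type II
degeneration of K3 surfaces, and so $X\to\P^1$ is a K3 fibration.

We recall two facts about such degenerations \cite{Fr}. The classes on the
smooth fibre that extend over the central fibre form $\Pi^\perp$, for a
primitive isotropic plane $\Pi$. Restriction to the two components identifies
$\Pi^\perp/\Pi$ with $\xi^\perp/\Z\xi=\Lambda$.

The classes (\ref{eq:ker}) vanish on a general fibre. So restriction from $X$
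factors through a map $M\to\Pi^\perp$, which lifts the inclusion
$M\subset\Lambda$. Its image is therefore primitive and isometric to $M$.

Let $B_k\subset Y_1$ be the proper transform of $V_{u_k}$, which has class
$F-D_k$. The surfaces $V_{u_k}$ and $S$ met transversally along the curve that
we blew up. Thus $B_k$ is disjoint from $S$ and lies in the smooth part of
$Y$. Its normal bundle is its canonical bundle, for which $H^0=H^1=0$. By
Kodaira's stability theorem \cite{Ko} it deforms to a rational surface in $X$.
The bundle $\mathcal F$ is trivial on this surface, so it lies in a fibre over
a point near $u_k$. It cannot be the whole fibre, as its canonical class is
not numerically trivial. This proves part 3.

Finally, the period point of $V_u\cup V'_u$ sends a class in $\xi^\perp$ to
the difference of its two restrictions to $E_u$. By (\ref{eq:res}) this is
$\cO_S(G(\lambda))|_{E_u}$. This gives part 4 and completes the proof of
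theorem \ref{th}.

\subsection{Bundles, charged matter and mirror symmetry} \label{ss:phys}

Part 4 is what ties $X_G$ to the tensor $G$, rather than just to its numerical
invariants. In the heterotic description of the flux, a state of charge
$\lambda$ couples to a line bundle on $S_2$ with first Chern class
$G(\lambda)$. In the dictionary of \cite{FMW,AM}, $S$ is the heterotic K3
surface and the period point over $u$ is the bundle restricted to $E_u$. So
the degeneration returns the bundle we started with.

If $G(\delta)=0$, then $E_u$ has trivial normal bundle in $V_u$ and $V'_u$.
Both are then rational elliptic surfaces, and $Y$ is a stable degeneration of
the kind used in \cite{A}. Our construction does not need this assumption.

One can also see charged matter. For a root $\alpha$, the heterotic index
theorem gives the number of hypermultiplets minus vector multiplets of charge
$\pm\alpha$ as
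\begin{equation}
  -\chi\bigl(S,\cO_S(G(\alpha))\bigr)=-2-\tfrac12G(\alpha)^2.  \label{eq:ind}
\end{equation}
Take $\alpha=e_i-e_{i+1}$, so that $G(\alpha)=x_i-x_{i+1}$. By (\ref{eq:sec}),
the number (\ref{eq:ind}) equals $\sigma_{x_i}.\sigma_{x_{i+1}}$.

Wherever these two sections meet, $V_u$ contains a rational curve of class
$\alpha$ which is disjoint from $S$. At a point of contact of order $k$, the
two blow-ups give a small resolution of $zs=y(y-u^k)$. The curve then has
width $k$ in the sense of \cite{Re}, and it persists in $X$ counting as $k$
rigid curves. So the wrapped M2-branes give exactly the number (\ref{eq:ind})
of hypermultiplets. If $G(\alpha)=0$, the sections coincide and the curves
sweep out a rational ruled surface. This gives the expected $\mathrm{SU}(2)$.

Now suppose that $L_2$ also embeds primitively in $\Gamma_{1,17}$, with
complement $M_2$. Exchanging $S_1$ and $S_2$ replaces $G$ by its transpose
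$G^T$, and the theorem gives a second threefold $X_{G^T}$. Its Hodge numbers
are mirror to those of $X_G$, and $A_{G^T}$ is dual to $A_G$. The
transcendental lattice of $S$ is $U\oplus M_2$. So the K3 surface along which
$X_G$ degenerates is mirror to the fibre of $X_{G^T}$, and vice versa. This is
the relation between mirror threefolds proposed by Doran, Harder and Thompson
\cite{DHT}.

\section{The Range of the Construction} \label{s:ex}

\subsection{Fluxes of rank at most nine} \label{ss:low}

Every flux with $r\leq9$ has a threefold $X_G$. We now show that the values of
$h=h^{1,1}=h^{2,1}$ for these fluxes are precisely
\begin{equation}
  h=43,\ 34,\ 30,\ 29\qquad\text{and}\qquad 10\leq h\leq27.  \label{eq:list}
\end{equation}

The bound $h\geq10$ follows from $r\leq9$ and $Q\leq24$. For the gaps, let
$d_j=|\det L_j|$ and let $\gamma_r$ be Hermite's constant. Since $L_j$ has no
roots, $d_j^{1/r}\geq4/\gamma_r$. The inequality of arithmetic and geometric
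means, applied to the squared singular values of $G$, gives
\begin{equation}
  Q\geq\tfrac r2(d_1d_2)^{1/r}\geq 8r/\gamma_r^2.  \label{eq:her}
\end{equation}
For $r=2,\ldots,8$ one has $\gamma_r^r=\frac43,2,4,8,\frac{64}3,64,256$, and
Mordell's inequality gives $\gamma_9\leq2^{8/7}$ \cite{CS}. Hence $Q\geq15$,
and so $h\leq25$, for $3\leq r\leq9$.

For $r=1$ we have $G=\omega_1\wedge\omega_2$ with $\omega_j^2\leq-4$ even, so
$Q$ is 8, 12 or at least 16. For $r=2$ we get $Q\geq12$, and it remains to
exclude $Q=13$. In this rank, either $d_j=12$ and $L_j=A_2(-2)$, or
$d_j\geq15$. If $Q=13$, then (\ref{eq:her}) gives $d_1d_2\leq169$, so both
lattices are $A_2(-2)$. But then $Q$ is a multiple of 4. This shows that no
value outside (\ref{eq:list}) occurs.

For existence we need only give abstract lattices $L_j$ and a tensor, since
the embeddings are automatic. Write $[p,q]$ for the flux of rank one with
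$\omega_1^2=-p$ and $\omega_2^2=-q$. Write $G_*$ for
$\omega_1\wedge\omega_2+\tilde\omega_1\wedge\tilde\omega_2$, where all four
classes have square $-4$, $\omega_1.\tilde\omega_1=2$ and
$\omega_2.\tilde\omega_2=-1$. It has $Q=14$.

Next take $w$ in the Weyl group of $E_8$, and regard $1-w$ as an element of
$E_8\otimes E_8$. Rescale both factors to $E_8(-2)$, which has no roots. This
gives a tensor with
\[
  r=\operatorname{rank}(1-w),\qquad Q=4(8-\tr w).
\]
We label $w$ by its class in Carter's list \cite{Ca}, where the characteristic
polynomials, and so the traces, may be found. Both $r$ and $Q$ add under
orthogonal sums. Table \ref{tab} then realizes every value in (\ref{eq:list}).
The three smooth fluxes of \cite{A} are the entries $0$, $[4,4]$ and $A_2$,
and the Hodge numbers agree with those found there.

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
$h$&$G$&$r$&$Q$&$h$&$G$&$r$&$Q$\\
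\hline
43&$0$&0&0&20&$A_2\oplus[4,4]$&3&20\\
34&$[4,4]$&1&8&19&$E_8(a_8)$&8&16\\
30&$[4,6]$&1&12&18&$D_5(a_1)$&5&20\\
29&$A_2$&2&12&17&$E_6(a_2)$&6&20\\
27&$G_*$&2&14&16&$E_7(a_4)$&7&20\\
26&$[4,8]$&1&16&15&$A_2\oplus A_2$&4&24\\
25&$[4,4]\oplus[4,4]$&2&16&14&$A_5$&5&24\\
24&$A_3$&3&16&13&$E_6(a_1)$&6&24\\
23&$D_4(a_1)$&4&16&12&$E_7(a_3)$&7&24\\
22&$[4,10]$&1&20&11&$E_8(a_6)$&8&24\\
21&$[4,4]\oplus[4,6]$&2&20&10&$E_8(a_8)\oplus[4,4]$&9&24\\
\hline
\end{tabular}
\caption{One flux for each Hodge number that occurs with $r\leq9$.}
\label{tab}
\end{center}
\end{table}

\subsection{A flux of rank sixteen} \label{ss:16}

To go further we use the Leech lattice $\Lambda_{24}$, whose sublattices have
no roots. We work with positive definite forms here and reverse the signs at
the end.

Take the standard coordinates, with orthonormal basis
$\epsilon_1,\ldots,\epsilon_{24}$ \cite{CS}. The coordinates of a lattice
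vector are $1/\sqrt8$ times integers of equal parity. The lattice contains all
$\sqrt2(\pm\epsilon_a\pm\epsilon_b)$ with $a\neq b$, and the Mathieu group
$M_{24}$ acts on it by permuting coordinates. Let $g\in M_{24}$ have four
5-cycles and four fixed points. Number the coordinates so that
$(1\,2\,3\,4\,5)$ is a cycle and 6 lies in another 5-cycle.

Let $L\subset\Lambda_{24}$ be the sublattice perpendicular to all vectors
fixed by $g$. It has rank 16, and is familiar from K3 surfaces with a
symplectic automorphism of order five \cite{GS}. It is self-dual at all primes
other than 5, since the projection onto it has denominator 5. Over the 5-adic
integers it is four copies of $A_4$, scaled by a unit. So
$L^*/L\cong(\Z/5)^4$. Now $L^*$ is the projection of $\Lambda_{24}$, and so
$(1-g)L^*\subset L$. Since $1-g$ has determinant $5^4$ on $L$, we have
$(1-g)L^*=L$.

Vectors of $L$ vanish at the fixed points of $g$. Therefore
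\[
  \phi(z)=-\sqrt2\,z_2,\qquad\psi(z)=\sqrt2\,z_6
\]
are integer-valued on $L$. Put $v=\sqrt2(\epsilon_2+\epsilon_6)$ and define the
injection
\[
  \tau:L\to\Lambda_{24},\qquad\tau(z)=z+\phi(z)\,v.
\]
We take $L_1=\tau(L)$ and $L_2=L$. The flux is the tensor given by the
isomorphism $\tau\circ(1-g):L_2^*\to L_1$, so $A_G=0$. This map is
\[
  x\mapsto(1-g)x+(w.x)\,v,\qquad w=\sqrt2(\epsilon_1-\epsilon_2).
\]
We have $\tr\,(1-g)^T(1-g)=48-2\cdot4=40$ and $v.(1-g)w=-4$. Therefore
\begin{equation}
  G^2=40+2(-4)+v^2w^2=48,
\end{equation}
so that $Q=24$ and there are no M2-branes.

It remains to check (a) and (b). We use the following case of
\cite[Theorem 1.12.2]{Nik}. Let $K$ be an even negative definite lattice of
rank $r\leq q$, and let $c=p+q-r$. Suppose the 5-part of $K^*/K$ needs exactly
$c$ generators, and every other primary part needs fewer. Then $K$ embeds
primitively in $\Gamma_{p,q}$ if and only if the nondegenerate quotient of
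$K/5K$ has square determinant. Signs play no part, as $-1$ is a square modulo
5.

For $L$ and $\Gamma_{2,18}$ we have $c=4$. The nondegenerate quotient is a sum
of four equal forms, so its determinant is a square. This gives (b).

For $L_1$, put $\theta=\phi+\psi$. Since $v.z=\psi(z)-\phi(z)$, we have
\begin{equation}
  \tau(z)^2=z^2+2\phi(z)\theta(z).  \label{eq:tau}
\end{equation}
In $L^*$ the vectors $\phi$ and $\psi$ are perpendicular, and each has square
$8/5$. Thus
\[
  \det L_1=5^4\bigl((1+\phi.\theta)^2-\phi^2\theta^2\bigr)
    =5^4\Bigl(\frac{169}{25}-\frac{128}{25}\Bigr)=5^2\cdot41.
\]
The radical $R$ of $L/5L$ has a basis of four vectors, each constant on one
5-cycle and zero elsewhere. So $\phi$ and $\theta$ are independent on $R$, and
we may choose a complement to $R$ on which both vanish. Modulo 5, the form
(\ref{eq:tau}) is unchanged on this complement. On $R$ it is a hyperbolic
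plane plus a radical of dimension two. Hence the 5-part of $L_1^*/L_1$ needs
exactly two generators, and the nondegenerate quotient again has square
determinant. As $c=2$ for $\Gamma_{1,17}$, this gives (a).

Theorem \ref{th} now produces a simply-connected projective \CY\ threefold
with $H^3$ free of torsion and
\begin{equation}
  h^{1,1}=h^{2,1}=43-16-24=3.
\end{equation}
Its fibre lattice $M$ has rank two and determinant $-1025$. Since 1025 is not
a square, $M$ has no null vector. So no divisor on the threefold cuts out an
elliptic pencil on the K3 fibres.

On the heterotic side there are no 5-branes. The lattice $L_1$ is not
self-dual, so it cannot lie primitively in the gauge lattice of rank 16, and
the 2-torus must be fibred over the K3 surface. This is a pair of the kind
proposed in \cite{MMT}. The threefold is not a toric hypersurface, since those
have $h^{1,1}+h^{2,1}\geq22$ \cite{KS}. A simply-connected threefold with
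smaller Hodge numbers is known, but it has torsion in $H^3$ \cite{GP}.

\subsection{What remains} \label{ss:rest}

Condition (a) can fail. With $L$ as above, the tensor $1-g$ is a flux with
$L_1=L_2=L$ and $Q=20$. The group $L^*/L$ needs four generators, while a
complement in $\Gamma_{1,17}$ would have rank two. By the second prediction in
section \ref{s:con}, this flux has no K3-fibred dual, even though both K3
surfaces may be large. We do not know whether it has a dual of another kind.
Nor have we treated fluxes that obey (a) but not (b), or singular K3 surfaces.

The construction involves choices, such as the polarization $\eta$ and the
component in which the fibres are blown up. The properties in theorem
\ref{th} hold for all of them. It is natural to expect the resulting
threefolds to be related by flops and deformations, both to each other and,
for the three fluxes of \cite{A}, to the toric models given there. We have not
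proved this.

\end{document}
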